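# Critical Metrics of Finite Energy for the $L^2$ Norm of Curvature

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This paper answers a question of Euh and Park [EP] on the rigidity of complete critical metrics in dimensions greater than four.

Let $M$ be a connected $n$-manifold, and for a metric $g$ on $M$ let $R$, $r$ and $s$ be its Riemann, Ricci and scalar curvature. The *energy* of $g$ is
$$\mathcal A(g)=\int_M|R|^2\,dV. \tag{0.1}$$
A metric is *critical* if $\mathcal A$ is stationary under all compactly supported variations. By Berger's formulas, cf. [B, Ch. 4H] or [EP, §3], this means
$$4\Delta r-2\nabla^2s+2\check R+4\mathring R\,r-4\,r\circ r-\tfrac12|R|^2g=0, \tag{0.2}$$
and taking the trace gives
$$\Delta s=\frac{n-4}{4}|R|^2. \tag{0.3}$$
Here $\Delta=\operatorname{tr}\nabla^2$, $\mathring R$ is the action of $R$ on symmetric forms, and $\check R_{ij}=R_{iklm}R_{jklm}$. Following [EPS], $g$ is *weakly Einstein* if
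$$\check R=\frac{|R|^2}{n}\,g. \tag{0.4}$$

Question 1.1 of [EP] asks whether a complete non-compact weakly Einstein critical metric of finite energy must be flat when $n>4$. The answer is affirmative, and (0.4) is needed only near infinity.

**Theorem 0.1.** *Let $(M^n,g)$, $n\ge5$, be a complete critical metric with $\mathcal A(g)<\infty$. If $g$ is weakly Einstein outside a compact set, then $(M,g)$ is flat.*

Nothing is assumed about volume growth, Sobolev constants, topology, or the pointwise size of the curvature. The statement fails for $n=4$, as the Eguchi–Hanson metric shows.

Euh and Park proved flatness for complete weakly Einstein critical metrics whose Cotton tensor is divergence free. They also proved the following fact, which we use, [EP, Thm. A]: *a complete non-compact critical metric of finite energy, with $n\ge5$, is either flat or has $s<0$ everywhere.*

In dimension three, Anderson [An] showed that complete critical metrics of $\int|r|^2$ with $s\ge0$ are flat. The use of the trace equation to regard the scalar curvature as a superharmonic function controlling the full curvature goes back to that work. Further rigidity theorems for functionals built from $|r|^2$ and $s^2$ are due to Catino, Mastrolia and Monticelli [CMM]; see [EP, §1] for later results on $\int s^2$.

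For $n\ge5$, even $\mathbb R^n$ carries positive superharmonic functions in $L^2$, so one cannot simply integrate (0.3). We use the full equation (0.2) through the next result, which does not involve (0.4).

**Theorem 0.2.** *Let $(M^n,g)$, $n\ge5$, be a complete non-flat critical metric with $\mathcal A(g)<\infty$. Then there is a smooth symmetric 2-tensor $P$, with $\operatorname{tr}P=1$, such that $2r-sP$ is the covariant derivative of a closed 1-form and*
$$\int_M\Big(|s|\,|\nabla P|^2+|s|^{-1}|P(\nabla s)|^2\Big)\,dV<\infty. \tag{0.5}$$

Thus, in an integral sense, $P$ is parallel at infinity and annihilates $\nabla s$. The picture to keep in mind is an end resembling $\mathbb R^k\times T^{n-k}$, with $P$ supported on the torus. No such structure is assumed or established; the proofs consist of weighted integral estimates on $M$ itself. We show that (0.4) forces $n=2k$, and then $k=4$. The remaining case $n=8$ is borderline, since $|x|^{-2}$ fails only logarithmically to be in $L^2$ at infinity in $\mathbb R^4$, and it needs a separate argument. Whether (0.4) can be dropped from Theorem 0.1 is not decided here.

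In §1 we construct a potential for the scalar curvature, and Theorem 0.2 is proved in §2. The curvature of a weakly Einstein solution is analysed in §3, and §4 completes the proof of Theorem 0.1.

## 1. A Potential for the Scalar Curvature.

Throughout the paper, $(M^n,g)$, $n\ge5$, is a complete, *non-flat* critical metric of finite energy. By (0.3), $M$ is non-compact, and so $s<0$ by the result quoted above. Set
$$u=-s,\qquad w=|R|,\qquad a=\nabla\log u,\qquad c=\frac{n-4}4,\qquad \Phi=c\,\mathcal A(g)>0 .$$
Then
$$\Delta u=-cw^2,\qquad 0<u\le Cw,\qquad u,w\in L^2. \tag{1.1}$$

Vectors and 1-forms are identified, and $S*T$ denotes a linear combination of contractions of $S\otimes T$. Our sign convention is $r_{jl}=R_{ijil}$, and
$$(S\wedge T)_{ijkl}=S_{ik}T_{jl}+S_{jl}T_{ik}-S_{il}T_{jk}-S_{jk}T_{il}.$$
Constants $C$ may depend on $(M,g)$, but not on cutoff functions or regularization parameters. By completeness there is a sequence of smooth compactly supported functions $0\le\eta\le1$ converging to $1$, with $\sup|\nabla\eta|\to0$. We write $\eta\to1$ for the limit along this sequence.

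The following Hardy inequality is standard, cf. [C].

**Lemma 1.1.** *Let $v=u+\tau$, $\tau\ge0$. If $N$ is a smooth tensor with $N,\nabla N\in L^2$, then*
$$\int\Big(\frac14|\nabla\log v|^2+\frac{c\,w^2}{2v}\Big)|N|^2\le\int|\nabla N|^2. \tag{1.2}$$

**Proof:** The weight on the left equals $-\Delta\sqrt v/\sqrt v$. For compactly supported $N$, integrate by parts and use $|\nabla|N||\le|\nabla N|$. In general, apply this to $\eta N$. ∎

**Proposition 1.2.** *There is a smooth closed 1-form $Y$ with $\operatorname{div}Y=-u$ and*
$$\int|\nabla Y|^2+\Big(|a|^2+\frac{w^2}{u}\Big)|Y|^2<\infty. \tag{1.3}$$

**Proof:** For $\varepsilon>0$, let $f=f_\varepsilon=(\varepsilon-\Delta)^{-1}u$, using the self-adjoint Laplacian on $L^2$. Then $f$ is smooth, $f,\nabla f\in L^2$, and $\|\Delta f\|_2\le\|u\|_2$. An element of the $L^2$ kernel of $\Delta$ has zero gradient, and so vanishes by (1.2). The spectral theorem thus gives $\Delta f_\varepsilon\to-u$ in $L^2$ as $\varepsilon\to0$.

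We first claim that, uniformly in $\varepsilon$,
$$\int u|\nabla f|^2\le C. \tag{1.4}$$
Let $u_j=ju/(j+u)$. By concavity and (1.1), $\Delta u_j\le-c_1u_j^2$, with $c_1=c_1(n)>0$. The vector field
$$u_jf\,\nabla f-\tfrac12f^2\,\nabla u_j$$
is integrable, because $u_j\le j$, $|\nabla u_j|\le j|a|$, and $|a|f\in L^2$ by (1.2). Its divergence is
$$u_j|\nabla f|^2+u_jf(\varepsilon f-u)-\tfrac12f^2\Delta u_j\ \ge\ u_j|\nabla f|^2-\frac{u^2}{2c_1}.$$
Integrate against $\eta$, and let $\eta\to1$ and then $j\to\infty$. This gives (1.4).

Next, the Bochner formula for the 1-form $\eta\,df$ gives
$$\int|\nabla(\eta\,df)|^2\le C\int\Big((\Delta f)^2+|\nabla\eta|^2|\nabla f|^2+w\,\eta^2|\nabla f|^2\Big).$$
In the last term use $Cw\le cw^2/(4u)+C'u$. The first part is absorbed on the left by (1.2), and the second is bounded by (1.4). Hence $\|\nabla^2f_\varepsilon\|_2\le C$. By (1.2), the integral (1.3) is then uniformly bounded for the forms $df_\varepsilon$.

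In particular these forms are bounded in $W^{1,2}_{loc}$. A weak limit $Y$ as $\varepsilon\to0$ satisfies $dY=0$, $\operatorname{div}Y=-u$ and (1.3). It is smooth by elliptic regularity. ∎

Let $K=\nabla Y$. This is a symmetric tensor in $L^2$ with $\operatorname{tr}K=-u$. Commuting derivatives,
$$\nabla_iK_{jk}-\nabla_jK_{ik}=R*Y,\qquad \operatorname{div}K=-du+r(Y), \tag{1.5}$$
and therefore
$$\Delta K=-\nabla^2u+\operatorname{div}(R*Y)+R*K. \tag{1.6}$$

**Definition 1.3.** A tensor $T$ is *small* on a set $\Omega\subset M$ if $\int_\Omega u|T|^2<\infty$. If no set is mentioned, then $\Omega=M$. We write $T\equiv T'$ if $T-T'$ is small. The letter $e$ denotes a non-negative small function, which may change from line to line.

Any continuous tensor is small on a compact set. By (1.1) and (1.3), the functions
$$\sqrt w,\qquad \frac{w}{\sqrt u},\qquad \frac{w|Y|}{u},\qquad \frac{|a||Y|}{\sqrt u} \tag{1.7}$$
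are small. We will see in §2 that $a$ is not.

## 2. An Almost Parallel Tensor.

In this section we prove Theorem 0.2, together with estimates on the shells
$$S_\tau=\{\tau\le u<2\tau\},\qquad\tau>0.$$
Define
$$\Sigma=K-2r,\qquad P=\Sigma/u.$$
Then $\Sigma\in L^2$, $\operatorname{tr}P=1$ and $2r-sP=\nabla Y$. By (0.2), $2\Delta r=-\nabla^2u+R*R$, so that the Hessian of $u$ cancels against (1.6):
$$\Delta\Sigma=F_0+\operatorname{div}F_1,\qquad |F_0|\le Cw(w+|K|),\qquad |F_1|\le Cw|Y|. \tag{2.1}$$
Similarly, (1.5) and the contracted Bianchi identity give
$$\operatorname{div}\Sigma=r(Y). \tag{2.2}$$

**Proposition 2.1.** *The tensors $\nabla P$ and $Pa$ are small. Further, for all $\tau>0$,*
$$\int_{S_\tau}u|a|^2|P|^2\le C. \tag{2.3}$$

**Proof:** Fix $\tau>0$, and let $v=u+\tau$ and $P_\tau=\Sigma/v$. Expanding $\nabla\Sigma=v\nabla P_\tau+\nabla v\otimes P_\tau$ and using $\Delta v=-cw^2$, one finds
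$$\int\langle\nabla\Sigma,\nabla(\eta^2P_\tau)\rangle=I-\int v|\nabla\eta|^2|P_\tau|^2+\int\eta|P_\tau|^2\langle\nabla v,\nabla\eta\rangle, \tag{2.4}$$
where
$$I=\int v|\nabla(\eta P_\tau)|^2+\frac c2\,w^2\eta^2|P_\tau|^2 .$$
Let $\omega=\||\nabla\eta|\,\Sigma\|_2$, which tends to $0$ as $\eta\to1$. The second term on the right of (2.4) is at most $\omega^2/\tau$ in absolute value. By (1.2), the third is at most
$$\omega\,\big\||\nabla\log v|\,\eta P_\tau\big\|_2\le2\omega\,(I/\tau)^{1/2}.$$
Since $F_0/w$ and $F_1/\sqrt u$ are in $L^2$, (2.1) bounds the left side of (2.4) by $C(I^{1/2}+\omega\tau^{-1/2})$. Letting $\eta\to1$, we obtain
$$\int(u+\tau)|\nabla P_\tau|^2\le C, \tag{2.5}$$
with $C$ independent of $\tau$.

By Fatou's lemma, $\nabla P$ is small. By (2.2), $Pa=r(Y)/u-\operatorname{div}P$, which is then small by (1.7).

Finally,
$$\nabla P_{2\tau}-\frac{u+\tau}{u+2\tau}\,\nabla P_\tau=\frac{\tau\,\nabla u}{(u+2\tau)^2}\otimes P_\tau .$$
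On $S_\tau$, the right side has norm at least $|a||P|/18$. Hence (2.3) follows from (2.5), applied with $\tau$ and $2\tau$. ∎

This proves Theorem 0.2.

From now on, let $\psi_\tau$ be the function on $M$ which equals $0$ where $u\le\tau$, equals $u/\tau-1$ on $S_\tau$, and equals $1$ where $u\ge2\tau$.

**Corollary 2.2.** *For every $\tau>0$, $\int_{S_\tau}u|a|^2\le C$, and $u$ and $|\nabla u|$ are integrable on $\{u\ge\tau\}$. Moreover,*
$$\lim_{\tau\to0}\ \frac1\tau\int_{S_\tau}|\nabla u|^2=\Phi. \tag{2.6}$$

**Proof:** The first bound follows from (2.3), since $|P|^2\ge1/n$. Also $\int_{\{u\ge\tau\}}u\le\|u\|_2^2/\tau$. The Cauchy–Schwarz inequality then gives $\int_{S_\sigma}|\nabla u|\le C\sigma^{-1/2}$, which is summable over $\sigma=2^j\tau$, $j\ge0$.

We may therefore pair (1.1) with $\eta\psi_\tau$ and let $\eta\to1$. This gives $\tau^{-1}\int_{S_\tau}|\nabla u|^2=c\int\psi_\tau w^2$, and (2.6) follows. ∎

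## 3. The Curvature of Weakly Einstein Solutions.

We now assume that (0.4) holds outside a compact set. Since compact sets do not affect smallness, (0.4) may be used freely in proving that a tensor is small. Set
$$H=K/u,\qquad Z=(H,\,P,\,R/u).$$
Thus $\operatorname{tr}H=-1$ and $|Z|\le C(|P|+w/u)$. A subset of $M$ is called *$Z$-bounded* if $|Z|$ is bounded on it. The first step is to localize to such sets.

**Lemma 3.1.** *(i) For all $\tau>0$, $\ \int_{S_\tau}u|a|^2|Z|^2\le C$.*

*(ii) For any $Z$-bounded set $\Omega$, there is a smooth function $0\le\chi_\Omega\le1$, equal to $1$ on $\Omega$, with $Z$-bounded support and small gradient.*

**Proof:** Since $2r=K-uP$, the Bianchi identity, (1.5) and Proposition 2.1 give
$$u^{-1}\nabla_iR_{ijkl}=u^{-1}(\nabla_kr_{jl}-\nabla_lr_{jk})\equiv-\tfrac12(a_kP_{jl}-a_lP_{jk}). \tag{3.1}$$
For any metric, $\operatorname{div}\check R=\frac14d(w^2)+R*\operatorname{div}R$, cf. [EP, §6]. By (0.4), the left side is $\frac1nd(w^2)$. As $n\ne4$, it follows that
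$$|\nabla w|\le Cu\,(|a||P|+e). \tag{3.2}$$

**(i).** Summing (2.3) over the shells contained in $\{u<2\tau\}$, we see from (3.2) that $\int_{\{u<2\tau\}}|\nabla w|^2\le C\tau$.

Let $\zeta=1-\psi_\tau$. Then $\langle\nabla\zeta,a\rangle\le0$ and $\operatorname{div}a\le-|a|^2$. Integrating the divergence of $\zeta\eta^2w^2a$ therefore gives
$$\int\zeta\eta^2w^2|a|^2\le4\int\zeta|\nabla(\eta w)|^2.$$
Since $w\in L^2$, letting $\eta\to1$ yields $\int_{\{u<\tau\}}w^2|a|^2\le C\tau$. With $2\tau$ in place of $\tau$, this and (2.3) prove (i).

**(ii).** Let $q=w/(u|P|)$. By (3.2), there is a constant $q_0\ge1$ such that
$$|\nabla\log q+a|\le\tfrac12|a|+e\quad\text{on }\{q>q_0\}. \tag{3.3}$$
The bounded function $\Psi=\max(q_0^{-1}-q^{-1},0)$ thus satisfies $\langle a,\nabla\Psi\rangle\le q^{-1}(e^2-\frac14|a|^2)$ on this set.

Since $u$ is superharmonic, $\int\langle\nabla u,\nabla(\eta\psi_\tau\Psi)\rangle\ge0$. By Corollary 2.2, the term containing $\nabla\eta$ tends to $0$ as $\eta\to1$, and the term containing $\nabla\psi_\tau$ is bounded independently of $\tau$. Hence
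$$\int_{\{q>q_0\}}q^{-1}u|a|^2<\infty .$$
It follows that $a$, and by (3.3) also $\nabla q$, is small on $\{\Lambda\le q\le2\Lambda\}$ for any $\Lambda>q_0$.

Let $\rho$ be a smooth cutoff function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\Lambda$ large, $\chi_\Omega=\rho(q/\Lambda)\,\rho(|P|/\Lambda)$ has the required properties. ∎

In the next lemma, $d$ and $d^*$ are the covariant exterior derivative and its adjoint.

**Lemma 3.2.** *Let $N$ be a smooth differential form with values in a tensor bundle. Suppose that $\bar N=N/u$ is bounded, and that $dN/u$ and $d^*N/u$ are small. Then $\nabla\bar N$ and $|a|\bar N$ are small.*

**Proof:** Let $v=u+\tau$, $\tau>0$, and $N'=\eta N$. As in (2.4),
$$\int\langle\nabla N',\nabla(N'/v)\rangle=\int v|\nabla(N'/v)|^2+\frac c2\,w^2|N'/v|^2 .$$
By the Weitzenböck formula, the left side equals
$$\int\langle dN',d(N'/v)\rangle+\langle d^*N',d^*(N'/v)\rangle+v^{-1}R*N'*N'.$$
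Hence
$$\int v|\nabla(N'/v)|^2\le C\int\Big(\frac{|dN|^2+|d^*N|^2}{u}+\frac{|\nabla\eta|^2u^2}{\tau}+wu\Big).$$
Letting $\eta\to1$ and then $\tau\to0$ shows that $\nabla\bar N$ is small.

The forms $a\wedge\bar N=dN/u-d\bar N$ and $\iota_a\bar N=d^*\bar N-d^*N/u$ are then small as well. The sum of their squared norms is $|a|^2|\bar N|^2$. ∎

We apply this to the two tensors
$$\bar N_1=HP,\qquad \bar N_2=R/u-\tfrac12H\wedge P,$$
and write $\bar N=(\bar N_1,\bar N_2)$. Note that $\bar N$ is a polynomial in $Z$.

**Proposition 3.3.** *On every $Z$-bounded set, $\nabla\bar N$ and $|a|\bar N$ are small.*

**Proof:** In this proof, smallness is understood on all $Z$-bounded sets.

View $N_1=u\bar N_1$, with components $K_{jk}P_{kl}$, as a 1-form in the index $j$. By (1.5) and Proposition 2.1,
$$dN_1/u\equiv0,\qquad d^*N_1/u\equiv Pa\equiv0.$$
Lemma 3.2, applied to $\chi_\Omega N_1$, gives the result for $\bar N_1$. In particular $\nabla N_1/u\equiv0$, so that by (1.5),
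$$u^{-1}P_{ik}\nabla_iK_{jl}\equiv u^{-1}\nabla_j(K_{li}P_{ik})\equiv0. \tag{3.4}$$

Next view $N_2=R-\frac12K\wedge P$ as a 2-form in its first two indices. The second Bianchi identity and (1.5) give $dN_2/u\equiv0$. By (1.5) and (3.4),
$$u^{-1}\nabla_i(K\wedge P)_{ijkl}\equiv-a_kP_{jl}+a_lP_{jk}.$$
Comparison with (3.1) shows that $d^*N_2/u\equiv0$. Now apply Lemma 3.2 to $\chi_\Omega N_2$. ∎

It remains to understand the equation $\bar N=0$ algebraically. Consider pairs $(H,P)$ of symmetric endomorphisms of $\mathbb R^n$ with $\operatorname{tr}H=-1$ and $\operatorname{tr}P=1$. Let $\mathcal G(H,P)$ consist of $HP$ together with the trace-free part of $\check Q$, where $Q=H\wedge P$.

**Lemma 3.4.** *The zero set of $\mathcal G$ is empty if $n$ is odd. If $n=2k$, it is a finite union of $O(n)$ orbits, and at each of its points the following hold.*

*(i) There is an orthogonal splitting $\mathbb R^n=E_+\oplus E_-\oplus E_0$, with projections $\Pi_+,\Pi_-,\Pi_0$ and dimensions $k_+,k_-,k$, such that*
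$$H=h(\Pi_+-\Pi_-),\qquad P^2=p^2\Pi_0,\qquad h=\frac1{k_--k_+}>0,\quad p>0.$$

*(ii) The kernel of $d\mathcal G$ is the tangent space of the orbit.*

**Proof:** If $HP=0$, then $H$ and $P$ have orthogonal ranges. Diagonalizing both, one finds
$$\check Q=2\big(|P|^2H^2+|H|^2P^2\big). \tag{3.5}$$
This is non-zero. If it is a multiple of the identity, the two ranges are complementary, and on them $H^2$ and $P^2$ are scalars $h^2$ and $p^2$. If $H$ has rank $k$, then $(n-k)p^2h^2=kh^2p^2$, so $n=2k$. The trace conditions give the formula for $h$, and leave only finitely many possible spectra. This proves (i).

Let $(\dot H,\dot P)$ be a pair of trace-free tensors in $\ker d\mathcal G$. After subtracting an infinitesimal rotation, we may assume that $\dot H$ commutes with $H$. The two terms in $\dot HP+H\dot P=0$ then take values in $E_0$ and $E_0^\perp$ respectively, so both vanish.

Thus $\dot H$ is supported on $E_0^\perp$ and $\dot P$ on $E_0$, and (3.5) may be differentiated. It shows that $H\dot H$ is scalar on $E_0^\perp$, and that $P\dot P+\dot PP$ is scalar on $E_0$. So $\dot H$ is a multiple of $H$, and the part of $\dot P$ commuting with $P$ is a multiple of $P$. Both vanish by the trace conditions. What remains of $\dot P$ is induced by an infinitesimal rotation of $E_0$, which fixes $H$. ∎

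The results of this section combine as follows.

**Proposition 3.5.** *The dimension $n=2k$ is even. There is a $Z$-bounded open set $U\subset M$, and a smooth orthogonal $H$-invariant splitting $TU=E_+\oplus E_-\oplus E_0$ of ranks $1$, $k-1$, $k$, with the following properties.*

*(i) Let $\nu$ be a local unit section of $E_+$, and put*
$$\kappa=-\tfrac12\langle a,\nu\rangle,\qquad A=H-\frac{\Pi_+-\Pi_-}{k-2}.$$
*Then $|A|\le\frac1{20}$, and on $U$,*
$$a\equiv-2\kappa\nu,\qquad\nabla\nu\equiv\kappa\Pi_-,\qquad\nabla\Pi_0\equiv0,\qquad\nabla A\equiv0,\qquad\kappa A\equiv0. \tag{3.6}$$

*(ii) There is a smooth function $0\le\chi\le1$, supported in $U$ and with small gradient, such that $\operatorname{div}(\chi^2\nabla u)\in L^1$ and*
$$-\int\operatorname{div}(\chi^2\nabla u)=\Phi,\qquad\int\chi^2u|a|^2=\infty. \tag{3.7}$$

**Proof:** Let $\mathcal V$ be the compact set of triples $(H,P,\frac12H\wedge P)$ with $\mathcal G(H,P)=0$. Consider a $Z$-bounded set on which $Z$ stays a definite distance from $\mathcal V$. By compactness, $|\bar N|$ has a positive lower bound at the points of this set where (0.4) holds. So by Proposition 3.3,
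$$a\ \text{ is small on any $Z$-bounded set on which }\ \inf\operatorname{dist}(Z,\mathcal V)>0. \tag{3.8}$$

Next consider the set on which $Z$ is within a small distance $\varepsilon$ of a given orbit in $\mathcal V$. There the eigenvalues of $H$ cluster near $h$, $-h$ and $0$. Let $\Pi_\pm,\Pi_0$ be the corresponding spectral projections, and put $H_0=h(\Pi_+-\Pi_-)$ and $A=H-H_0$.

Both $A$ and $\Pi_0-p^{-2}P^2$ are smooth equivariant functions of $(H,P)$ which vanish on the orbit. By Lemma 3.4(ii), they are linear combinations, with smooth coefficients, of the components of $\mathcal G$. By (0.4), these components are in turn linear combinations of those of $\bar N$, with coefficients polynomial in $Z$. Propositions 2.1 and 3.3 thus give
$$|a||A|+|\nabla A|+|\nabla\Pi_0|+|\Pi_0a|\le C\tilde e,\qquad\text{where }\ \tilde e=e+|\bar N||\nabla H|. \tag{3.9}$$

By (1.5) and (3.9), the tensor $T=\nabla H_0+a\otimes H_0$ is totally symmetric up to $O(\tilde e)$. The diagonal blocks of any derivative of $H_0$ vanish, and its blocks involving $E_0$ are $O(\tilde e)$. We may therefore carry out the usual computation for Codazzi tensors, cf. [B, Ch. 16], with all equalities holding up to $O(\tilde e)$.

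Since $k\ge3$ and $k_->k_+$, we have $k_-\ge2$. For orthonormal $y,y'\in E_-$,
$$-h\,a(y)=T(y,y',y')=T(y',y,y')=0.$$
Thus $\Pi_-a=0$. In the same way $\Pi_+a=0$, unless $k_+=1$. For arbitrary $x,x'\in E_+$, $y,y'\in E_-$ and $\theta\in E_0$, the symmetry of $T$ gives
$$(\nabla_{y'}H_0)(x,y)=-h\,a(x)\langle y,y'\rangle,\qquad(\nabla_{x'}H_0)(x,y)=0,\qquad(\nabla_\theta H_0)(x,y)=0. \tag{3.10}$$

In particular $|\nabla H|\le C(|a|+\tilde e)$. For $\varepsilon$ sufficiently small, the term $|\bar N||\nabla H|$ can be absorbed on the left, and so
$$|\nabla Z|\le C|a|+e. \tag{3.11}$$
Since $|a|\bar N$ is small, it follows that $\tilde e$ is small.

If $k_+\ne1$, we conclude that $a$ is small on the set under consideration. If $k_+=1$, then $h=1/(k-2)$ and $(\nabla H_0)(\nu,y)=2h\langle\nabla\nu,y\rangle$, so that (3.9) and (3.10) give (3.6).

Let $\mathcal V_1\subset\mathcal V$ be the union of the orbits with $k_+=1$, and let $U=\{\operatorname{dist}(Z,\mathcal V_1)<\varepsilon\}$. Then (i) holds for $\varepsilon$ small. Let $\chi$ be a smooth $O(n)$-invariant function of $Z$, equal to $1$ near $\mathcal V_1$ and supported in its $\varepsilon$-neighborhood. If $n$ is odd, $U$ is empty and $\chi=0$.

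By (3.8) and the case $k_+\ne1$, $a$ is small on every $Z$-bounded subset of $\{\chi\ne1\}$. Together with (3.11), this shows that $\nabla\chi$ is small and that $\int u|a||\nabla\chi|<\infty$. Hence $\operatorname{div}(\chi^2\nabla u)\in L^1$.

Now split $S_\tau$ according to whether $|Z|\le\Lambda$ or not, and use Lemma 3.1(i) on the second part. This gives
$$\limsup_{\tau\to0}\ \frac1\tau\int_{S_\tau}(1-\chi^2)|\nabla u|^2\le\frac{C}{\Lambda^2},$$
with $C$ independent of $\Lambda$. By Corollary 2.2, it follows that as $\tau\to0$,
$$-\int\psi_\tau\operatorname{div}(\chi^2\nabla u)=\frac1\tau\int_{S_\tau}\chi^2|\nabla u|^2\longrightarrow\Phi .$$
This proves both parts of (3.7). In particular $\chi\neq0$, so $n$ is even. ∎

## 4. Non-Existence of Weakly Einstein Solutions.

In this section we show that Proposition 3.5 leads to a contradiction, which proves Theorem 0.1. All computations take place on $U$. Although $\nu$ and $\kappa$ are defined only up to a common sign, all quantities integrated below are independent of this choice.

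Let
$$\operatorname{Div}X=u^{-1}\operatorname{div}(uX)=\operatorname{div}X+\langle a,X\rangle.$$
For a function $f$ on $U$, write $f\approx0$ if there are a constant $C$ and a small function $e$ such that
$$\Big|\int uf\phi^2\Big|\le C\int u\,(|\nabla\phi|^2+e^2\phi^2) \tag{4.1}$$
for all Lipschitz $\phi$ with compact support in $U$.

A product of two small functions is $\approx0$. In particular, so are $w$ and $\operatorname{Div}a=-cw^2/u$. Integration by parts then shows that
$$\operatorname{Div}X\approx0\quad\text{whenever }X\equiv\gamma a\text{ for a constant }\gamma. \tag{4.2}$$

Write $\nabla\nu=\kappa\Pi_-+B$, so that $B$ is small. Let $\beta_-,\beta_0$ be the traces of $B$ on $E_-,E_0$. Thus $\operatorname{div}\nu=(k-1)\kappa+\beta_-+\beta_0$.

**Lemma 4.1.** *One has*
$$(k-1)(k-4)\kappa^2+2(k-3)\kappa\beta_-+2(k-2)\kappa\beta_0\approx0. \tag{4.3}$$
*Consequently $k=4$.*

**Proof:** The vector field $X=(\operatorname{div}\nu)\nu-\nabla_\nu\nu$ satisfies $X\equiv-\frac{k-1}2a$ by (3.6). Further,
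$$\operatorname{div}X=(\operatorname{div}\nu)^2-\operatorname{tr}\big((\nabla\nu)^2\big)-r(\nu,\nu).$$
Here $\operatorname{tr}((\nabla\nu)^2)=(k-1)\kappa^2+2\kappa\beta_-+O(e^2)$, while $\langle a,X\rangle=-2\kappa\operatorname{div}\nu+O(e^2)$. So (4.3) follows from (4.2).

Suppose $k\ne4$. Then (4.3), (3.6) and the Cauchy inequality give
$$\int u|a|^2\phi^2\le C\int u\,(|\nabla\phi|^2+e^2\phi^2).$$
Take $\phi=\chi\psi_\tau\eta$, and let $\eta\to1$ and then $\tau\to0$. By Corollary 2.2, the right side remains bounded. This contradicts the second part of (3.7). ∎

Theorem 0.1 is now proved for $n\ne8$. For the rest of the paper, $k=4$. The leading term of (4.3) then vanishes, and we must keep track of terms which are linear in the small quantities.

Let $\alpha_+,\alpha_-,\alpha_0$ be the traces of $A$ on $E_+,E_-,E_0$. Then
$$H\nu=\lambda\nu,\qquad\lambda=\tfrac12+\alpha_+,\qquad\alpha_++\alpha_-+\alpha_0=0. \tag{4.4}$$

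**Lemma 4.2.** *Each of $\kappa\beta_0$, $\kappa\beta_-$ and $\kappa^2\alpha_+$ is $\approx0$.*

**Proof:** As in Walczak's integral formula [W], consider the vector field
$$X_j=(\Pi_0)_{jl}\nabla_i(\Pi_0)_{il}-(\Pi_0)_{il}\nabla_i(\Pi_0)_{jl}.$$
It is small. The second derivatives in $\operatorname{div}X$ form a commutator, so $\operatorname{div}X=O(|\nabla\Pi_0|^2+w)\approx0$. By (4.2), $\langle a,X\rangle\approx0$. Differentiating $\Pi_0\nu=0$ shows that $\langle\nu,X\rangle=\beta_0$. Hence $\kappa\beta_0\approx0$, and then $\kappa\beta_-\approx0$ by (4.3).

Now let $\Pi$ be $\Pi_0$ or $\Pi_-$, and let $\sigma=\operatorname{tr}(\Pi H)$. Insert $\nu$ in the first index of the first equation in (1.5), and contract the other two indices with $\Pi$. Since $\Pi$ commutes with $H$, this gives
$$\nabla_\nu\sigma=\operatorname{tr}\big(\Pi(\lambda-H)\nabla\nu\big)+2\kappa\sigma+O(w|Y|/u). \tag{4.5}$$
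Multiply by $\kappa$. The last term becomes a product of two small functions, by (1.7).

On the left, $\sigma$ differs by a constant from $\alpha=\operatorname{tr}(\Pi A)$, and both $\nabla\alpha$ and $\alpha a$ are small. Hence
$$-2\kappa\nabla_\nu\sigma\approx\langle a,\nabla\alpha\rangle\approx\operatorname{Div}(\alpha a)\approx0 .$$
For the two choices of $\Pi$, (4.5) therefore gives
$$\tfrac12\kappa\beta_0+2\kappa^2\alpha_0\approx0,\qquad\kappa\beta_-+\kappa^2(3\alpha_++\alpha_-)\approx0 .$$
Since $3\alpha_++\alpha_-=2\alpha_+-\alpha_0$ by (4.4), the result follows. ∎

We now return to the 1-form $Y$, and consider, where $Y\ne0$, the function
$$\xi=\log\frac{|Y|^2}{u}.$$
By (1.3),
$$\int u|a|^2\exp\xi<\infty. \tag{4.6}$$
So $\xi$ must tend to $-\infty$ on most of $S_\tau$ as $\tau\to0$. The next inequality prevents this.

**Lemma 4.3.** *There is a constant $c_2>0$ such that, for all Lipschitz $\phi$ with compact support in $U\cap\{Y\ne0\}$,*
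$$\int\phi^2\big(\langle\nabla u,\nabla\xi\rangle+c_2u|\nabla\xi|^2\big)\le C\int u\,(|\nabla\phi|^2+e^2\phi^2). \tag{4.7}$$

**Proof:** Let $m=uY/|Y|^2$. A subscript $\nu$ denotes the component along $\nu$. Since $\nabla Y=uH$,
$$\nabla\xi=2Hm-a,\qquad\nabla_im_j=a_im_j+|m|^2H_{ij}-2(Hm)_im_j .$$
Put $\beta=\beta_-+\beta_0$. Using $\operatorname{tr}H=-1$, $a_\nu=-2\kappa$ and $\operatorname{div}\nu=3\kappa+\beta$, we obtain the exact identities
$$\operatorname{Div}m=2\langle a,m\rangle-|m|^2-2H(m,m),$$
$$\operatorname{Div}(m_\nu\nu)=\lambda(|m|^2-2m_\nu^2)+(\beta-\kappa)m_\nu+\langle m,\nabla_\nu\nu\rangle .$$
Let $X=2m_\nu\nu-m$. Then
$$\operatorname{Div}X-\langle a,\nabla\xi\rangle=|m-a|^2+2H(m,m-a)+2\lambda(|m|^2-2m_\nu^2)+2(\beta-\kappa)m_\nu+2\langle m,\nabla_\nu\nu\rangle. \tag{4.8}$$

Write $m=-2\kappa\nu+z$ and $a=-2\kappa\nu+a'$. The vector $a'$ is small and orthogonal to $\nu$. The right side of (4.8) becomes
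$$\big[\,|z|^2+2H(z,z)+2\lambda(|z|^2-2z_\nu^2)\,\big]+4\kappa\alpha_+z_\nu-8\kappa^2\alpha_+-4\kappa\beta+O(e|z|+e^2).$$
When $A=0$, the expression in brackets is $|z|^2+|\Pi_0z|^2$. Since $|A|\le\frac1{20}$, it is always at least $\frac45|z|^2$. Also $\kappa\alpha_+$ is small. Therefore
$$\langle a,\nabla\xi\rangle+\tfrac12|z|^2\le\operatorname{Div}X+8\kappa^2\alpha_++4\kappa\beta+Ce^2. \tag{4.9}$$

Multiply (4.9) by $u\phi^2$ and integrate. The last three terms are controlled by Lemma 4.2. Since $|X-a|\le|z|+|a'|$ and $\operatorname{Div}a\le0$,
$$\int u\phi^2\operatorname{Div}X\le\tfrac14\int u|z|^2\phi^2+C\int u\,(|\nabla\phi|^2+e^2\phi^2).$$
Finally, $\nabla\xi=2Hz-4\kappa\alpha_+\nu-a'$, so that $|\nabla\xi|\le C(|z|+e)$. This gives (4.7). ∎

**Proof of Theorem 0.1.** Suppose $g$ is not flat. By Lemma 4.1 we have $n=8$, and so (4.7) holds. For $\varepsilon>0$ and $t\in\mathbb R$, define on $U$
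$$F=1+\tanh\big(\varepsilon(\xi+t)\big),\qquad G=\operatorname{sech}\big(\varepsilon(\xi+t)\big),$$
extended continuously by $0$ to the zeros of $Y$. Then
$$\nabla F=\varepsilon G^2\nabla\xi,\qquad|\nabla G|\le\varepsilon G|\nabla\xi|,\qquad G^2\le2F\le4 .$$
On $U$, the tensor $\nabla Y=uH$ has rank at least $4$. Hence the zero set of $Y$ in $U$ has measure zero, and $|Y|^{-2}$ and $|\nabla\xi|^2$ are locally integrable in $U$. In particular $F\in W^{1,2}_{loc}(U)$.

Let $\phi_0=\chi\psi_\tau\eta$. Apply (4.7) to $\phi=\phi_0\max(G-\gamma,0)$, and let $\gamma\downarrow0$ by dominated convergence. Fix $\varepsilon$, independently of $t$, so small that the term containing $|\nabla G|^2$ is absorbed on the left. The result is
$$-\int F\operatorname{div}(\phi_0^2\nabla u)=\int\phi_0^2\langle\nabla u,\nabla F\rangle\le C\int uG^2\big(|\nabla\phi_0|^2+e^2\phi_0^2\big), \tag{4.10}$$
with $C$ and $e$ independent of $t$, $\tau$ and $\eta$.

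As $\eta\to1$, the terms containing $\nabla\eta$ tend to $0$ by Corollary 2.2. The terms containing $\nabla\psi_\tau$ are bounded by $C\int_{S_\tau\cap U}u|a|^2F$. For fixed $t$ and any $\gamma>0$, there is a constant $C_\gamma$ with $F\le\gamma+C_\gamma\exp\xi$. So by (4.6) and Corollary 2.2, these terms tend to $0$ as $\tau\to0$. Thus (4.10) gives
$$-\int_U F\operatorname{div}(\chi^2\nabla u)\le C\int_UuG^2\big(|\nabla\chi|^2+e^2\big).$$

Now let $t\to\infty$. Then $F\to2$ and $G\to0$ almost everywhere on $U$. By dominated convergence and (3.7), it follows that $2\Phi\le0$. This is impossible, since $\Phi=\frac{n-4}4\mathcal A(g)>0$. Hence $(M,g)$ is flat. ∎
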